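# Bounded densities at and below the critical exponent, and partial regularity, for the steady compressible Navier–Stokes–Allen–Cahn system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axmann and Mucha constructed steady solutions of the three-dimensional compressible Navier–Stokes–Allen–Cahn system with bounded density for adiabatic exponents $\gamma>6$. The exponent $6$ is critical for the scaling of the dissipation. For arbitrarily large data, we obtain the same regularity at $\gamma=6$ and in a data-dependent interval below $6$. For every $\gamma>8/3$ we obtain it, up to the boundary, outside a compact set of Hausdorff dimension less than one. For $3<\gamma<6$ this set has zero $\frac{6-\gamma}{\gamma+2}$-dimensional measure.

## 1. The problem and the results

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain with outer normal $\mathbf n$. Let $M>0$, $k>0$ and $F\in L^\infty(\Omega;\mathbb R^3)$. We study the problem of [AM]:

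$$
\begin{gathered}
\operatorname{div}(\rho u)=0,\qquad \operatorname{div}\big(\rho u\otimes u+K(\nabla c)\big)+\nabla p=\operatorname{div}S(\nabla u)+\rho F,\\
\operatorname{div}(\rho cu)=-\mu,\qquad -\Delta c+\rho f_c=\rho\mu,\qquad \textstyle\int_\Omega\rho=M,\\
u\cdot\mathbf n=0,\qquad (S\mathbf n+ku)_{\rm tan}=0,\qquad \partial_{\mathbf n}c=0\quad\text{on }\partial\Omega .
\end{gathered}
$$

Here $K(\xi)=\xi\otimes\xi-\frac12|\xi|^2I$ and $S=\nu(\nabla u+\nabla u^T)+\lambda\operatorname{div}u\,I$, with the usual conditions $\nu>0$ and $2\nu+3\lambda\ge0$. The free energy and pressure are

$$
f=\frac{\rho^{\gamma-1}}{\gamma-1}+H(c)\log\rho+L(c)+b(c),\qquad p=\rho^2f_\rho=\rho^\gamma+\rho H(c),
$$

where $H(c)=a_1c+a_2(1-c)$ with $a_1,a_2\ge0$, $L(c)=c\log c+(1-c)\log(1-c)$, and $b$ is smooth.

### Previous results

For $\gamma>6$, Axmann and Mucha [AM] construct a solution with $0\le c\le1$ and

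$$
\rho\in L^\infty,\qquad u\in W^{1,q},\qquad c\in W^{2,q}\qquad\text{for all }q<\infty. \tag{1.1}
$$

For $\gamma>3$ they obtain a weak solution with $\rho\in L^{3\gamma-6}$, $u\in H^1$ and $\nabla c\in L^{(6\gamma-12)/\gamma}$.

Weak solutions were studied further by Chen, Ji, Wen and Zhu [CJWZ]. To my knowledge their range is $\gamma>2$. I have not been able to compare their precise hypotheses, and I do not claim that existence range as new. Smaller exponents are known for the Cahn–Hilliard variant [LW, LLSW], a different system in which $\mu\in H^1$. For a single fluid, bounded densities are known for $\gamma>3$ [L, PM].

For the present system I know of no large-data result giving (1.1), even locally, for any $\gamma\le6$.

### Definitions

Put $\Omega_r=\Omega_r(x)=\Omega\cap B_r(x)$. A subscript "tan" on a function space means $u\cdot\mathbf n=0$ on $\partial\Omega$. Set

$$
\mathfrak a(u,\varphi)=\int_\Omega S(\nabla u):\nabla\varphi+k\int_{\partial\Omega}u\cdot\varphi,\qquad
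s_\gamma=\begin{cases}2-2/\gamma,&2<\gamma\le4,\\ 3-6/\gamma,&4\le\gamma\le6,\\ 2,&\gamma\ge6.\end{cases}
$$

A *weak solution* consists of $\rho\ge0$, $u\in H^1_{\rm tan}$, $\mu\in L^2$ and $c\in H^1$ with the following properties.

* $\int\rho=M$, $p\in L^{s_\gamma}$, $0\le c\le1$, and $\mu=-\rho u\cdot\nabla c$ a.e.
* $0<c<1$ a.e. on $\{\rho>0\}$, and $\rho L'(c)\in L^1$. Both $\rho L'(c)$ and $\rho f_c$ are defined as $0$ on $\{\rho=0\}$.
* For all $\eta\in C^\infty(\overline\Omega)$ and $\varphi\in C^\infty_{\rm tan}(\overline\Omega)$,

$$
\int\rho u\cdot\nabla\eta=0,\qquad \int\rho cu\cdot\nabla\eta=\int\mu\eta,\qquad \int\nabla c\cdot\nabla\eta=\int\rho(\mu-f_c)\eta, \tag{1.2}
$$

$$
\mathfrak a(u,\varphi)=\int\big(pI+\rho u\otimes u+K(\nabla c)\big):\nabla\varphi+\int\rho F\cdot\varphi. \tag{1.3}
$$

Let $J=(\frac12\rho|u|^2+\rho f+p)u-Su$ be the energy flux. The solution is *suitable* if, for every $x\in\overline\Omega$ and a.e. $R>0$,

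$$
\int_{\Omega_R}(S:\nabla u+\mu^2)+k\int_{\partial\Omega\cap B_R}|u|^2\le\int_{\Omega\cap\partial B_R}|J|+\int_{\Omega_R}\rho F\cdot u. \tag{1.4}
$$

A point $x\in\overline\Omega$ is *regular* if (1.1) holds on some $\Omega_r(x)$. The remaining points form the compact *singular set* $\Sigma$. Thus $\Sigma=\emptyset$ means that (1.1) holds on all of $\Omega$.

### Results

**Theorem 1.** For every $\gamma>2$ there is a suitable weak solution, and it satisfies $\nabla c\in L^{2s_\gamma}$. If $\Omega$ and $F$ are axisymmetric, the solution can be chosen axisymmetric.

**Theorem 2 (main result).** Let $\gamma>8/3$. Every suitable weak solution has the following properties.

**(a)** If $\gamma\ge6$, then $\Sigma=\emptyset$.

**(b)** For every $R_*>0$ there is $\gamma_*<6$, depending only on $R_*,\Omega,\nu,\lambda,k,H,b$, such that $\Sigma=\emptyset$ whenever $\gamma>\gamma_*$ and $M+\|F\|_\infty\le R_*$.

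**(c)** For arbitrary data,

$$
\mathcal H^{\frac{6-\gamma}{\gamma+2}}(\Sigma)=0\quad\text{if }3<\gamma<6,\qquad\quad
\dim_{\mathcal H}\Sigma\le\frac{12-3\gamma}{3\gamma-4}<1\quad\text{if }\tfrac83<\gamma\le3 .
$$

**(d)** For fixed $\gamma$ and $M$, we have $\Sigma=\emptyset$ if $\|F\|_\infty$ is small enough.

**(e)** If the solution is axisymmetric, then $\Sigma$ lies on the axis.

Together the two theorems give solutions satisfying (1.1) on all of $\Omega$ in cases (a), (b) and (d). They also give such solutions for every $\gamma>8/3$ and arbitrarily large axisymmetric data, provided $\overline\Omega$ does not meet the axis.

The number $\gamma_*$ depends on the size of the data. I do not prove full regularity for general large data at a fixed $\gamma<6$, and I do not know whether $\Sigma$ can be nonempty.

### Why 6 is critical

Discard inertia, the force and the lower-order parts of $f$. With $\alpha=\frac{\gamma-2}{\gamma+2}$, the remaining system is invariant under

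$$
(\rho,u,\mu,c)\mapsto\big(R^{\frac2{\gamma+2}}\rho,\ R^\alpha u,\ R^{1+\alpha}\mu,\ R^{-\frac2{\gamma+2}}c\big)(R\,\cdot).
$$

The dissipation $\int(|\nabla u|^2+\mu^2)$ scales like $R^{2\alpha-1}$, so it is critical exactly at $\gamma=6$. We therefore prove an $\varepsilon$-regularity theorem in the spirit of [CKN]. There are two specific difficulties.

* The pressure is of the same order as $\nabla u$, so it is not a perturbation even for small solutions. We use a level-set inequality to split it into an $L^4$ part and a superlinearly small part.
* The flux $J$ need not be integrable in $\Omega$. We estimate it on well-chosen spheres, where the Sobolev embedding is stronger (compare [BS]).

## 2. Tools

Constants may depend on $\Omega,\nu,\lambda,k,H,b$, on the exponents, and on upper bounds for $M$ and $\|F\|_\infty$. Unless stated otherwise, they do not depend on $x$, $r$ or the solution. Write

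$$
\kappa=2\nu+\lambda,\qquad G=p-\kappa\operatorname{div}u,\qquad \langle g\rangle_{q,r}=\Big(r^{-3}\int_{\Omega_r}|g|^q\Big)^{1/q}.
$$

Fix $r_0<1$ so small that, for $x\in\overline\Omega$ and $r\le r_0$, the set $\Omega_r$ is star-shaped with respect to a ball of radius $r/8$ and $|\Omega_r|\le|\Omega|/2$. After rescaling, the Poincaré, Sobolev and Gagliardo–Nirenberg inequalities hold on these sets with uniform constants. So does the Nečas–Bogovskii inequality (see [NS]): for $1<q<\infty$,

$$
\nabla h=\operatorname{div}T+g\ \text{ in }\Omega_r\quad\Longrightarrow\quad \langle h-(h)_{\Omega_r}\rangle_{q,r}\lesssim\langle T\rangle_{q,r}+r\langle g\rangle_{q,r}, \tag{2.1}
$$

where $(h)_{\Omega_r}$ is the mean value. The same inequality holds on $\Omega$.

### The viscous form

Extend $\mathbf n$ smoothly to $\overline\Omega$. For tangential fields, integration by parts gives

$$
\int(\partial_ju_i\,\partial_i\varphi_j-\operatorname{div}u\operatorname{div}\varphi)=-\int_{\partial\Omega}\varphi\cdot(u\cdot\nabla)\mathbf n .
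$$

Since $S(\xi):\xi\ge0$, $\nu+\lambda>0$ and $k>0$, it follows that $\|u\|_{H^1}^2\lesssim\mathfrak a(u,u)$. Applying this to $\zeta u$ gives

$$
\int\zeta^2|\nabla u|^2\lesssim\int\zeta^2S:\nabla u+k\int_{\partial\Omega}\zeta^2|u|^2+\int|\nabla\zeta|^2|u|^2. \tag{2.2}
$$

If $\partial_{\mathbf n}\psi=0$, the same identity gives

$$
\mathfrak a(u,\nabla\psi)=\kappa\int\operatorname{div}u\,\Delta\psi+\int\operatorname{curl}Z\cdot\nabla\psi,\qquad Z=\big(ku-2\nu(u\cdot\nabla)\mathbf n\big)\times\mathbf n. \tag{2.3}
$$

### Linear elliptic theory

We use the following standard facts for $1<q<\infty$, each with its norm estimate. The strong and local estimates are those of [ADN]. The $W^{1,q}$ versions follow by duality and interpolation [S].

**(E1)** The Neumann problem $\Delta\psi=h$, with $h\in L^q$ of mean zero, is solvable in $W^{2,q}$. The problem $\int\nabla\psi\cdot\nabla\eta=\int g\cdot\nabla\eta$ for all $\eta$, with $g\in L^q$, is solvable in $W^{1,q}$. Solutions are unique up to constants.

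**(E2)** Each bounded functional on $W^{1,q'}_{\rm tan}$ equals $\mathfrak a(w,\cdot)$ for a unique $w\in W^{1,q}_{\rm tan}$. If the functional is given by an $L^q$ function, then $w\in W^{2,q}$.

**(E3)** Let $r\le r_0$. Suppose that either

* $w\in L^q(\Omega_r)$ and $\int w\Delta\psi=0$ for all smooth $\psi$ supported in $B_r$ with $\partial_{\mathbf n}\psi=0$, or
* $w\in W^{1,q}_{\rm tan}$ and $\mathfrak a(w,\varphi)=0$ for all smooth tangential $\varphi$ supported in $B_r$.

Then $w$ is smooth in $\overline\Omega\cap B_r$, and $\sup_{\Omega_{r/2}}(|w|+r|\nabla w|)\lesssim\langle w\rangle_{1,r}$. The constant is uniform because the rescaled boundaries and the rescaled friction $kr$ are uniformly controlled.

### Renormalization

Let $\rho\in L^2$ and $u\in H^1_{\rm tan}$ satisfy the first identity in (1.2). Extend $\rho$ by zero and $u$ as an $H^1$ field. The DiPerna–Lions lemma [DL, L] gives

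$$
\int B(\rho)u\cdot\nabla\eta=\int\big(\rho B'(\rho)-B(\rho)\big)\operatorname{div}u\ \eta\qquad(\eta\in C^\infty(\overline\Omega)) \tag{2.4}
$$

for $B\in C^1$ with bounded derivative. By approximation, (2.4) also holds for $B=\rho\log\rho$, for $B=(\rho/z-1)_+$ with $z>0$, and for $B=\rho^j$ with $j\ge1$ whenever $\rho^j\in L^2(\operatorname{supp}\eta)$. In particular, $\int\rho\operatorname{div}u=0$.

### Three lemmas

The first lemma localizes [AM, Lemma 2]. Of the equations, it uses only the third identity in (1.2).

**Lemma 3.** Let $\hat\mu=1+|\mu|+\log(1+\rho)$. Let $q,l<\infty$ satisfy $\frac1t:=\frac1q+\frac1l<1$, and put $m=l(1-\frac1q)>1$. For $r\le r_0$,

$$
r^{-3}\int_{\Omega_{r/2}}\rho|L'(c)|^m\lesssim\langle1+\rho\rangle_{q,r}\big(\langle\hat\mu\rangle_{l,r}+r^{-1}\big)^m, \tag{2.5}
$$

$$
\langle\rho L'(c)\rangle_{t,r/2}+\langle\Delta c\rangle_{t,r/2}\lesssim\langle1+\rho\rangle_{q,r}\big(\langle\hat\mu\rangle_{l,r}+r^{-1}\big). \tag{2.6}
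$$

Consequently $\|c\|_{W^{2,t}(\Omega)}\lesssim\|1+\rho\|_q\|\hat\mu\|_l$.

*Proof.* We have $-\Delta c+\rho L'(c)=\rho w$ with $w=\mu-b'(c)-H'\log\rho$. Note that $\rho|w|\lesssim(1+\rho)\hat\mu$ and $\rho|w|^m\lesssim(1+\rho)\hat\mu^m$.

On $[0,1]$ define

$$
z=(|L'|-r^{-1})_+,\qquad \Theta_j=\operatorname{sgn}(L')\min\{z^{m-1},jz,j\},\qquad \Psi_j(c)=\int_{1/2}^c\Theta_j .
$$

Each $\Theta_j$ is bounded, Lipschitz and nondecreasing. Since $|\{|L'|>y\}|\le2e^{-y}$, we have $|\Psi_j|\lesssim e^{-1/r}\lesssim r^2$.

Test with $\Theta_j(c)\eta$, where $\eta$ is a cutoff between $B_{r/2}$ and $B_r$. The term containing $\Theta_j'$ is nonnegative, and

$$
\Big|\int\nabla\Psi_j(c)\cdot\nabla\eta\Big|\le\sup|\Psi_j|\,\big(\|\Delta\eta\|_{L^1(\Omega)}+\|\nabla\eta\|_{L^1(\partial\Omega)}\big)\lesssim r^3 .
$$

Moreover $L'\Theta_j\ge z|\Theta_j|$ and $|w||\Theta_j|\le\frac12z|\Theta_j|+C|w|^m$. Letting $j\to\infty$ gives

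$$
\int\rho z(c)^m\eta\lesssim\int_{\Omega_r}(1+\rho)\hat\mu^m+r^3.
$$

Hölder's inequality yields (2.5). For (2.6), write $\rho L'=\rho^{1-1/m}\rho^{1/m}L'$ and use $\frac1t=\frac{1-1/m}q+\frac1m$. The global estimate follows by covering and (E1). ∎

**Lemma 4.** Let $R\le r_0$. Suppose that $\mathfrak a(u,\varphi)=\int(pI+T):\nabla\varphi+\int\rho F\cdot\varphi$ for all smooth tangential $\varphi$ supported in $B_R$. Then

$$
\int G\Delta\psi=-\int T:\nabla^2\psi+\int g\cdot\nabla\psi \tag{2.7}
$$

for all smooth $\psi$ supported in $B_R$ with $\partial_{\mathbf n}\psi=0$, where $|g|\lesssim\rho+|u|+|\nabla u|$.

Whenever (2.7) holds with some $T\in L^q(\Omega_R)$ and $g\in L^l(\Omega_R)$, $1<q,l<\infty$, we can write $G=G_0+G_1+G_2$ with

$$
\|G_1\|_{L^q(\Omega)}\lesssim\|T\|_{L^q(\Omega_R)},\qquad\|G_2\|_{W^{1,l}(\Omega)}\lesssim\|g\|_{L^l(\Omega_R)},\qquad\sup_{\Omega_{R/2}}|G_0|\lesssim\langle G_0\rangle_{1,R}.
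$$

*Proof.* Take $\varphi=\nabla\psi$ and use (2.3). This gives (2.7) with $g=\operatorname{curl}Z-\rho F$. By (E1) and duality, there are $G_1$ and $G_2$ solving (2.7) on all of $\Omega$ with data $(T1_{\Omega_R},0)$ and $(0,g1_{\Omega_R})$ respectively. Apply (E3) to the remainder. ∎

**Lemma 5.** Let $\Pi=\rho^\gamma$, $n\ge2$, $z>0$, and let $\zeta\ge0$ be a smooth cutoff. Every weak solution satisfies

$$
\int_{\{\Pi>z\}}\Pi\zeta^n\le4\int\big(|G|-\tfrac z2\big)_+\zeta^n+C_nz^{1-n}\int|u|^n|\nabla\zeta|^n. \tag{2.8}
$$

*Proof.* Use (2.4) with $B=(\rho z^{-1/\gamma}-1)_+$, for which $\rho B'-B=1_{\{\Pi>z\}}$. Since $\kappa\operatorname{div}u\ge\Pi-|G|$ and $\frac1\gamma\le1-\frac1n$,

$$
\int_{\{\Pi>z\}}(\Pi-|G|)\zeta^n\le\kappa n\int_{\{\Pi>z\}}(\Pi/z)^{1-1/n}\zeta^{n-1}|u||\nabla\zeta| .
$$

On $\{\Pi>z\}$ we have $|G|\le\frac\Pi2+(|G|-\frac z2)_+$. Young's inequality finishes the proof. ∎

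## 3. Existence of suitable solutions

We follow the approximation and compactness method of Lions [L] (see also [NS]). Put $\Gamma=\gamma+30$. For $0\le\delta\le1$, the *$\delta$-problem* is obtained by adding $\delta\rho^{\Gamma-1}/(\Gamma-1)$ to $f$, and hence $\delta\rho^\Gamma$ to $p$. In this section $f$, $p$ and $J$ include these terms.

Since $|\{\rho>z\}|\le M/z$, we have $\|p\|_1\le\theta\|p\|_s+C_{\theta,s}$ for all $\theta>0$ and $s>1$. Thus the mean of $p$ can always be absorbed when (2.1) is used on $\Omega$.

**Lemma 6.** Every suitable weak solution of the $\delta$-problem satisfies

$$
\|u\|_{H^1}+\|\mu\|_2\le C\|F\|_\infty,\qquad \big\|p+\rho|u|^2+|\nabla c|^2\big\|_{s_\gamma}\le C .
$$

The constant is uniform for $\delta\in[0,1]$ and for $\gamma$ in compact subsets of $(2,\infty)$.

*Proof.* Put $s=s_\gamma$, $X=1+\|\rho\|_{\gamma s}$ and $\frac1t=\frac12+\frac1{\gamma s}$. Taking $R$ large in (1.4) gives

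$$
\|u\|_{H^1}+\|\mu\|_2\lesssim\|F\|_\infty\|\rho\|_{6/5}\lesssim\|F\|_\infty X^{1/3}.
$$

Since $\frac1{\gamma s}+\frac13\le\frac1s$, we get $\|\rho|u|^2\|_s\lesssim X^{5/3}$. Lemma 3 gives $\|c\|_{W^{2,t}}\lesssim X^{4/3}$.

If $\gamma\le4$, then $t=s$ and $\|\nabla c\|_{2s}^2\lesssim\|c\|_\infty\|c\|_{W^{2,s}}\lesssim X^{4/3}$. If $\gamma\ge4$, then $W^{1,t}\subset L^{2s}$ and $\|\nabla c\|^2_{2s}\lesssim X^{8/3}$.

Now (2.1) gives $X^\gamma\lesssim1+\|p\|_s\lesssim X^{5/3}$ in the first case, and the same with $X^{8/3}$ in the second. Hence $X\le C$. ∎

### Step 1: a regularized problem

Fix $\delta,\varepsilon\in(0,1]$ and put $\bar\rho=M/|\Omega|$. Extend $b|_{[0,1]}$ smoothly with compact support. Given $(u,\tilde c)\in C^{1,1/2}_{\rm tan}\times C^{1,1/2}$, solve successively

$$
\varepsilon(\rho-\bar\rho)-\varepsilon\Delta\rho+\operatorname{div}(\rho u)=0,\qquad\partial_{\mathbf n}\rho=0, \tag{3.1}
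$$

$$
-\Delta c+\rho^2u\cdot\nabla c+\rho L'(c)=-\rho\big(b'(\tilde c)+H'\log\rho\big),\qquad\partial_{\mathbf n}c=0, \tag{3.2}
$$

$$
\mathfrak a(v,\varphi)=\int\big(pI+\rho u\otimes u+K(\nabla c)\big):\nabla\varphi-\frac12\int\rho u\cdot\nabla(u\cdot\varphi)+\int\rho F\cdot\varphi . \tag{3.3}
$$

The adjoint of the operator in (3.1) obeys the maximum principle. Hence (3.1) has a unique classical solution, which is nonnegative and has mass $M$. It is positive on $\overline\Omega$ by the strong maximum principle and Hopf's lemma.

Constants near $0$ and $1$ are sub- and supersolutions of (3.2), and $L''>0$. Hence (3.2) has a unique classical solution with values in $(0,1)$.

After integration by parts, the right side of (3.3) is given by a bounded function. So $v\in W^{2,q}_{\rm tan}$ for all $q<\infty$. By elliptic estimates and uniqueness, the map $(u,\tilde c)\mapsto(v,c)$ is continuous and compact.

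Suppose that $(u,\tilde c)=\tau(v,c)$ with $0<\tau\le1$. Then (3.2) is the Allen–Cahn equation with $\mu=-\rho u\cdot\nabla c$ and with $b$ replaced by $\int_0^cb'(\tau y)\,dy$. This function is bounded in $C^1[0,1]$ uniformly in $\tau$, and we make the same replacement in $f$. Put

$$
h=f+p/\rho,\qquad E=1+\|u\|_{H^1}+\|\mu\|_2,\qquad X=1+\|\rho\|_\Gamma .
$$

We have $u\cdot(\nabla p+\Delta c\nabla c)=\rho u\cdot\nabla h+\mu^2$. Testing (3.3) with $u$ and (3.1) with $h$ gives

$$
\tau^{-1}\mathfrak a(u,u)+\int\mu^2+\varepsilon\int(\rho-\bar\rho)h+\varepsilon\int\frac{p_\rho}\rho|\nabla\rho|^2=\int\rho F\cdot u-\varepsilon\int(f_c+H')\nabla\rho\cdot\nabla c. \tag{3.4}
$$

Here $p_\rho\ge0$ and $(\rho-\bar\rho)h\ge\frac\delta2\rho^\Gamma-C$.

To estimate the last term, test (3.1) with $\int_{\bar\rho}^\rho(1+\log^2y)\,dy$. Also test (3.2) with $\int_{1/2}^c(1+L'(y)^2)\,dy$, which is bounded and has the sign of $L'(c)$. We obtain

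$$
\varepsilon\int(1+\log^2\rho)|\nabla\rho|^2\lesssim EX^3,\qquad\int(1+L'(c)^2)|\nabla c|^2\lesssim EX^2. \tag{3.5}
$$

Since $|f_c+H'|\lesssim(1+|\log\rho|)(1+|L'(c)|)$, identity (3.4) yields $E^2+\varepsilon\delta X^\Gamma\lesssim EX^3$. Thus $E\lesssim X^3$ and $X\le C(\varepsilon,\delta)$.

Lemma 3, (E1) and (E2) now give bounds independent of $\tau$, in the following order:

1. $\rho u\in L^5$, so $\rho\in W^{1,5}\subset L^\infty$.
2. $\nabla c\in L^5$, so $u\in W^{1,5/2}\subset L^{15}$.
3. $\mu\in L^{15/4}$, so $\nabla c\in L^\infty$ and $u\in W^{1,6}\subset L^\infty$.
4. $\rho,u\in W^{1,q}$ and $c\in W^{2,q}$, so $u\in W^{2,q}$, for all $q<\infty$.

Schaefer's theorem gives a fixed point with $\tau=1$.

For this fixed point, $\|\nabla c\|_4\lesssim\|c\|_{W^{2,12/7}}\lesssim X^4$. Hence (2.1) gives

$$
\delta X^\Gamma\lesssim1+\|p\|_2\lesssim E+X+\|\rho\|_6E^2+\|\nabla c\|_4^2\lesssim X^8 .
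$$

So $E$, $\|p\|_2$, $\|\rho|u|^2\|_2$ and $\|\nabla c\|_4$ are bounded independently of $\varepsilon$. We also have

$$
\Big|\int\rho u\cdot\nabla\eta\Big|\le C_\delta\sqrt\varepsilon\,\|\eta\|_{H^1},\qquad\int\rho\operatorname{div}u\le0. \tag{3.6}
$$

The first inequality follows from (3.1) and (3.5). The second follows by testing (3.1) with $\log\rho$.

### Step 2: compactness

Consider a sequence of either of the following types:

* solutions from Step 1, with $\varepsilon_j\to0$ and $\delta$ fixed;
* suitable weak solutions of the $\delta_j$-problems, with $\delta_j\to0$.

We show that a subsequence converges to a weak solution of the limiting problem, with $\rho_j,u_j,c_j,\nabla c_j$ converging a.e.

In both cases $p_j+\rho_j|u_j|^2+|\nabla c_j|^2$ is bounded in $L^{s_\gamma}$, $u_j$ in $H^1$, $\mu_j$ in $L^2$, and $c_j$ in some $W^{2,t}$ with $t>1$. In the second case both integrals in (3.6) vanish. In that case also $\delta_j\rho_j^\Gamma\to0$ in $L^1$, since it tends to zero in measure and is bounded in $L^{s_\gamma}$.

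Along a subsequence, $\rho_j\rightharpoonup\rho$ in $L^\gamma$, $u_j\to u$ in $L^4$, and $(u_j,c_j,\nabla c_j)$ converges a.e. Moreover $K(\nabla c_j)\to K(\nabla c)$ in $L^q$ for $q<s_\gamma$. The continuity equation passes to the limit. So does (1.3), with $p$ replaced by its weak limit $\overline p$. Below, bars denote weak limits.

Let $B_i(\rho)=\min\{\rho,i\}$, and solve the Neumann problem $\Delta\psi_j=B_i(\rho_j)-(B_i(\rho_j))_\Omega$. Then $\psi_j\rightharpoonup\psi$ in every $W^{2,q}$, and $\nabla\psi_j\to\nabla\psi$ uniformly. Test the $j$-th momentum equation with $\nabla\psi_j$ and the limit equation with $\nabla\psi$.

The extra term in (3.3) tends to zero by (3.6). The convective terms converge, for the following reason. Replacing one factor $u_j$ by a smooth field $v$ costs at most $C\|\rho_ju_j\|_{3/2}\|u_j-v\|_4$. The resulting term is

$$
\int\rho_j(u_j\otimes v):\nabla^2\psi_j=\int\rho_ju_j\cdot\nabla(v\cdot\nabla\psi_j)-\int\rho_j(u_j\cdot\nabla v)\cdot\nabla\psi_j,
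$$

which converges to the corresponding expression for the limit. Then let $v\to u$ in $L^4$.

Using (2.3), we obtain

$$
\int\big(\overline{pB_i}-\overline p\,\overline{B_i}\big)=\kappa\int\big(\overline{B_i\operatorname{div}u}-\overline{B_i}\operatorname{div}u\big).
$$

Since $\gamma>2$, we have $\sup_j\|\rho_j-B_i(\rho_j)\|_2\to0$ as $i\to\infty$. By (3.6) and $\int\rho\operatorname{div}u=0$, the upper limit of the right side as $i\to\infty$ is nonpositive.

Let $\mathcal Y_x$ be the Young measure of $(\rho_j)$. The integrand on the left equals

$$
\frac12\iint\big(p(y,c)-p(z,c)\big)\big(B_i(y)-B_i(z)\big)\,d\mathcal Y_x(y)\,d\mathcal Y_x(z).
$$

This is nonnegative and nondecreasing in $i$, so it vanishes for every $i$. As $p(\cdot,c)$ is strictly increasing, $\mathcal Y_x$ is a Dirac mass. Hence $\rho_j\to\rho$ a.e. along a subsequence. This identifies $\overline p=p(\rho,c)$ and $\mu=-\rho u\cdot\nabla c$.

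By (2.5), $\int\rho_j|L'(c_j)|^m\le C$ for some $m>1$. Fatou's lemma gives $0<c<1$ a.e. on $\{\rho>0\}$, so $\rho_jL'(c_j)$ converges a.e. there. On the vacuum set,

$$
\int_{\{\rho=0\}}\rho_j|L'(c_j)|\lesssim\Big(\int_{\{\rho=0\}}\rho_j\Big)^{1-1/m}\to0 .
$$

Together with (2.6), this gives $\rho_jL'(c_j)\to\rho L'(c)$ in $L^1$. All identities in (1.2) follow.

### Step 3: the energy inequality

Let $\varepsilon\to0$ with $\delta>0$ fixed. The limit has $p\in L^2$, $\rho\in L^{2\Gamma}$, $\nabla c\in L^4$ and $\Delta c,\rho f_c\in L^{12/7}$. So we may take $\varphi=\eta u$ in (1.3). We have

$$
\int\rho u\otimes u:\nabla(\eta u)=\frac12\int\rho|u|^2u\cdot\nabla\eta,\qquad\int K:\nabla(\eta u)=-\int\eta\,(\mu^2+\rho f_c\,u\cdot\nabla c),
$$

$$
\int\eta\,(p\operatorname{div}u-\rho f_c\,u\cdot\nabla c)=\int\rho f\,u\cdot\nabla\eta .
$$

The last identity is the sum of three identities:

* (2.4) for the power terms of $\rho f$;
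* (2.4) for $\rho\log\rho$, tested with $\eta H(c)$;
* the continuity equation, tested with $\eta(L(c)+b(c))$.

In the third, truncate $c$ to $[1/j,1-1/j]$ and use dominated convergence, since $\rho|L'(c)||u||\nabla c|\in L^1$. Altogether,

$$
\int\eta(S:\nabla u+\mu^2)+k\int_{\partial\Omega}\eta|u|^2=\int J\cdot\nabla\eta+\int\eta\rho F\cdot u .
$$

Radial cutoffs give (1.4). Thus Lemma 6 applies, and Step 2 lets us send $\delta_j\to0$.

It remains to pass to the limit in (1.4). The tensors on the right of (1.3) converge strongly in $L^q$ for $1<q<s_\gamma$. By (E2), so does $\nabla u_j$. Hence $J_j\to J$ a.e. along a subsequence. Moreover $|J_j|\lesssim W_j|u_j|$, where

$$
W=1+p+\rho|u|^2+|\nabla u|, \tag{3.7}
$$

and $W_j$ is bounded in $L^{s_\gamma}$.

Extend $u_j$ boundedly to $H^1(\mathbb R^3)$ and fix $x$. For a.e. $R$ we have $J_j\to J$ a.e. on $\Omega\cap\partial B_R$. By Fatou's lemma, for a.e. $R$ there is also a subsequence along which

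$$
\|W_j\|_{L^{s_\gamma}(\Omega\cap\partial B_R)}+\|u_j\|_{H^1(\partial B_R)}
$$

is bounded. The space $H^1(\partial B_R)$ embeds in every $L^q$ with $q<\infty$. So $J_j$ is uniformly integrable on $\Omega\cap\partial B_R$, and the flux integrals converge. Lower semicontinuity gives (1.4).

For axisymmetric data, the map of Step 1 preserves the closed subspace of axisymmetric pairs, by uniqueness in (3.1)–(3.3). We then run the construction in that subspace. This proves Theorem 1. ∎

## 4. Scaled estimates

From now on $\delta=0$, $\gamma>8/3$, and the solution is suitable. Given parameters $\alpha$ and $s$, put

$$
\beta=1-\alpha-\frac{1+\alpha}\gamma,\qquad\frac1t=\frac12+\frac1{\gamma s},\qquad \frac1{t^*}=\frac1t-\frac13 .
$$

We choose $\alpha$, $s$ and a further parameter $\sigma$ as follows.

**Case $\gamma>3$.** Take $\alpha=\sigma=\frac{\gamma-2}{\gamma+2}$ and $s=\min\{\frac32,3-\frac6\gamma\}$. Then $2\beta=1-\alpha$ and $2s\le t^*$.

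**Case $\frac83<\gamma\le3$.** Take any $0<\alpha<\frac{3\gamma-8}{3\gamma-4}$. Define $\vartheta=\frac{\gamma(3-2s)}{6-\gamma s}$, so that $\frac1{2s}-\frac13=\vartheta(\frac1t-\frac23)$. At $s=1$, the inequality $2\vartheta\beta>1-\alpha$ is equivalent to the upper bound on $\alpha$. We can therefore fix $s\in(1,s_\gamma]$ with $\frac12<\vartheta<1$ and $2\vartheta\beta>1-\alpha$. Put $\sigma=\min\{\alpha,2\vartheta\beta-1+\alpha\}$.

In both cases,

$$
0<\sigma\le\alpha\le\tfrac{\gamma-2}{\gamma+2},\qquad 1<s\le\min\{\tfrac32,s_\gamma\},\qquad 1<t<2,\qquad 2\beta\ge1-\alpha>0.
$$

For $x\in\overline\Omega$ and $r\le r_0$ define

$$
P(r)=r^{1+\alpha}\langle1+\rho^\gamma+|\nabla c|^2\rangle_{s,r},\qquad D(r)=r^{1+\alpha}\langle|\nabla u|+|\mu|\rangle_{2,r},\qquad V(r)=r^\alpha\langle u\rangle_{1,r},
$$

$$
Y=P+D+V+r^{\sigma/2},\qquad N=(1+P)\big((D+V)^2+r^\sigma\big).
$$

An omitted argument is $r$. Each $Q\in\{P,D,V,Y\}$ satisfies $Q(\theta r)\le\theta^{-3}Q(r)$ for $0<\theta\le1$. Also $r^\alpha\langle u\rangle_{6,r}\lesssim D+V$, and $N\lesssim Y^2$ when $Y\lesssim1$. All constants in this section are uniform for $\gamma\in[5,6]$.

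**Lemma 7 (capillary stress and pressure).** There is a tensor $T$ such that

$$
\mathfrak a(u,\varphi)=\int(pI+T):\nabla\varphi+\int\rho F\cdot\varphi \tag{4.1}
$$

for all smooth tangential $\varphi$ supported in $B_{r/4}$, and

$$
r^{1+\alpha}\big(\langle T\rangle_{s,r/4}+\langle\rho|u|^2\rangle_{s,r}+r\langle\rho\rangle_{2,r}\big)\lesssim N+(PN)^{1/2}. \tag{4.2}
$$

Moreover, for $0<\theta\le\frac14$,

$$
P(\theta r)\lesssim\theta P+\theta^{-7}(D+N). \tag{4.3}
$$

*Proof.* Put $X=r^2\langle\Delta c\rangle_{t,r/2}$. Apply (2.6) with $q=\gamma s$ and $l=2$. Use $\langle1+\rho\rangle_{\gamma s,r}\lesssim r^{-(1+\alpha)/\gamma}P^{1/\gamma}$ and $\log(1+\rho)\lesssim(1+\rho)^{1/4}$. This gives

$$
X\lesssim r^\beta P^{1/\gamma}\big(D+r^\alpha(1+P^{1/(4\gamma)})\big).
$$

Since $\frac5{2\gamma}\le1$, it follows that $X^2\lesssim r^{2\beta}N$.

Let $c_1$ solve the Neumann problem in $\Omega$ with right side $1_{\Omega_{r/2}}\Delta c-d\,1_{\Omega\setminus\Omega_{r_0}}$, where the constant $d$ makes the mean zero. Normalize $c_1$ to have mean zero on $\Omega_r$. By (E1), Sobolev's inequality on $\Omega$ and Poincaré's inequality on $\Omega_r$,

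$$
\langle c_1\rangle_{t,r}+r\langle\nabla c_1\rangle_{t^*,r}+r^2\langle\nabla^2c_1\rangle_{t,r}\lesssim X .
$$

The function $c_0=c-c_1$ is harmonic in $\Omega_{r/2}$ and satisfies the Neumann condition on $\partial\Omega\cap B_{r/2}$. Apply (E3) to $c_0$ and to $c_0$ minus its mean. Since $0\le c\le1$, we get

$$
\sup_{\Omega_{r/4}}|c_1|\lesssim1+X,\qquad r^{1+\alpha}\sup_{\Omega_{r/4}}|\nabla c_0|^2\lesssim P+N. \tag{4.4}
$$

We claim that

$$
r^{1+\alpha}\langle|\nabla c_1|^2\rangle_{s,r/4}\lesssim N. \tag{4.5}
$$

If $\gamma>3$, the left side is at most $Cr^{\alpha-1}X^2\lesssim N$, because $2s\le t^*$.

If $\gamma\le3$, use the Gagliardo–Nirenberg inequality $\|\nabla v\|_{2s}\lesssim\|v\|_{W^{2,t}}^\vartheta\|v\|_\infty^{1-\vartheta}$ on the rescaled set $\Omega_{r/4}$. It gives $r\langle\nabla c_1\rangle_{2s,r/4}\lesssim X^\vartheta+X$. The left side of (4.5) is then at most $Cr^\sigma(N^\vartheta+N)\lesssim r^\sigma+N\lesssim N$.

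The tensor $K(\nabla c_0)$ is divergence-free in $\Omega_{r/2}$, and $K(\nabla c_0)\mathbf n$ is normal on $\partial\Omega\cap B_{r/2}$. Hence (4.1) holds with

$$
T=\rho u\otimes u+K(\nabla c)-K(\nabla c_0).
$$

By Hölder's inequality,

$$
r^{1+\alpha}\langle\rho|u|^2\rangle_{s,r}\lesssim r^\beta P^{1/\gamma}(D+V)^2\lesssim N,\qquad r^{2+\alpha}\langle\rho\rangle_{2,r}\lesssim rP^{1/\gamma}\lesssim N .
$$

Together with (4.4) and (4.5), this proves (4.2).

Finally, apply (2.1) to (4.1) on $\Omega_{r/4}$. The mean of $p$ there is at most $Cr^{-1-\alpha}P$. Using (4.4) and (4.5) for $\nabla c$, we find

$$
P(\theta r)\lesssim\theta^{1+\alpha}P+\theta^{-3}\big(D+N+(PN)^{1/2}\big).
$$

Young's inequality gives (4.3). ∎

In the next two lemmas we assume $Y\le1$ and put

$$
A=r^{-1-\alpha}Y,\qquad\xi=Y^{1/2}.
$$

Then $A\gtrsim1$ and $r\le\xi\le1$. With $W$ as in (3.7), Lemma 7 gives

$$
\langle W\rangle_{s,r}+\langle\nabla u\rangle_{2,r}+r^{-1}\langle u\rangle_{6,r}\lesssim A,\qquad\langle T\rangle_{s,r/4}+r\langle\rho\rangle_{2,r}\lesssim\xi A. \tag{4.6}
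$$

**Lemma 8 (decay of the velocity).** If $Y\le1$ and $0<\theta\le1$, then

$$
V(\theta r)\lesssim\theta^\alpha Y+\theta^{-3}Y^{5/4}.
$$

*Proof.* Apply Lemma 4 to (4.1) with $q=s$ and $l=2$. By (4.6), $r\langle g\rangle_{2,r/4}\lesssim\xi A$. Using $H^1(\Omega)\subset L^6(\Omega)$ for $G_2$, we obtain

$$
\langle G_1+G_2\rangle_{1,r}\lesssim\xi A,\qquad\sup_{\Omega_{r/8}}|G_0|\le\tfrac12C_0A .
$$

We enlarge the constant $C_0$ so that $C_0A\ge1$.

*Splitting the pressure.* Put $\Phi(z)=r^{-3}\int_{\Omega_{r/16}\cap\{\Pi>z\}}\Pi$. We always have $\Phi(z)\lesssim A$. Lemma 5 with $n=6$ and a cutoff between $B_{r/16}$ and $B_{r/8}$ gives

$$
\Phi(z)\lesssim\xi A+A^6z^{-5}\qquad(z\ge C_0A).
$$

Take $z_0=C_0A\xi^{-1/3}$, and set $p^\sharp=p1_{\{\Pi>z_0\}}$ and $p^\flat=p-p^\sharp$. Since $p\lesssim1+\Pi$,

$$
\langle p^\sharp\rangle_{1,r/16}\lesssim\Phi(z_0)\lesssim\xi A,\qquad\langle p^\flat\rangle_{4,r/16}^4\lesssim1+\int_0^{z_0}z^2\Phi(z)\,dz\lesssim A^4 .
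$$

Define $s_1\in(1,s)$ by $\frac1{s_1}=\frac12(1+\frac1s)$. Interpolating with $\langle p\rangle_{s,r}\lesssim A$ gives $\langle p^\sharp\rangle_{s_1,r/16}\lesssim\xi^{1/2}A$.

*Splitting the velocity.* Use (E2) to define $u_1,u_2,u_3$ on $\Omega$ by

$$
\mathfrak a(u_1,\varphi)=\int_{\Omega_{r/16}}(p^\sharp I+T):\nabla\varphi,\qquad\mathfrak a(u_2,\varphi)=\int_{\Omega_{r/16}}\rho F\cdot\varphi,\qquad\mathfrak a(u_3,\varphi)=\int_{\Omega_{r/16}}p^\flat\operatorname{div}\varphi .
$$

Estimate $u_1$ in $W^{1,s_1}\subset L^{3s_1/(3-s_1)}$. Estimate $u_2$ in $H^1\subset L^6$ by the $L^{6/5}$ norm of its datum. This gives

$$
\langle u_1+u_2\rangle_{1,r}\lesssim\xi^{1/2}rA .
$$

The $H^1$ and $W^{1,4}$ estimates give $r^{-1}\langle u_3\rangle_{6,r}+\langle\nabla u_3\rangle_{4,r}\lesssim A$. Hence $\sup_{\Omega_r}|u_3|\lesssim rA$.

The remainder $u_0=u-u_1-u_2-u_3$ solves the homogeneous problem in $\Omega_{r/16}$. By (E3), $\sup_{\Omega_{r/32}}|u_0|\lesssim rA$. Thus, for $\theta\le\frac1{32}$,

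$$
V(\theta r)\lesssim(\theta r)^\alpha\,rA\,(1+\theta^{-3}\xi^{1/2}),
$$

which implies the assertion. For $\theta>\frac1{32}$ the assertion is trivial. ∎

**Lemma 9 (energy estimate on a good sphere).** Let $\omega=1/(2s'-1)$, where $s'=s/(s-1)$. If $Y\le1$, then

$$
D(r/4)\lesssim Y^{1-\omega/2}V^{\omega/2}.
$$

*Proof.* Multiply $u$ by a cutoff between $B_{3r/4}$ and $B_r$, and extend the product to $\tilde u\in H^1(\mathbb R^3)$. Then $\|\nabla\tilde u\|_2+\|\tilde u\|_6\lesssim r^{3/2}A$.

By Fubini's theorem and Chebyshev's inequality, there is $R\in(\frac r2,\frac{3r}4)$ for which (1.4) holds and

$$
r^{-2}\int_{\Omega\cap\partial B_R}W^s\lesssim A^s,\qquad r^{-2}\int_{\Omega\cap\partial B_R}|u|\lesssim rA\,\frac VY,\qquad r^{-2}\int_{\partial B_R}\big(|\nabla\tilde u|^2+r^{-2}|\tilde u|^2\big)\lesssim A^2 .
$$

Sobolev's inequality on the two-dimensional sphere bounds the normalized $L^{2s'}(\partial B_R)$ norm of $\tilde u$ by $CrA$. Interpolate $L^{s'}$ between $L^1$ and $L^{2s'}$, and use $|J|\lesssim W|u|$. This gives

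$$
r^{-3}\int_{\Omega\cap\partial B_R}|J|\lesssim A^2(V/Y)^\omega .
$$

Interpolation between $L^1$ and $L^6$ gives $\langle u\rangle_{2,r}\lesssim rA(V/Y)^{2/5}$. Since $\omega<\frac25$, (4.6) implies

$$
\langle\rho|u|\rangle_{1,r}+r^{-2}\langle u\rangle_{2,r}^2\lesssim A^2(V/Y)^\omega .
$$

Now use (1.4), and then (2.2) with a cutoff between $B_{r/4}$ and $B_{r/2}$. ∎

**Lemma 10 (contraction).** There are $\theta_0,\varepsilon_1\in(0,1)$ such that $Y(r)\le\varepsilon_1$ implies $Y(\theta_0r)\le\frac12Y(r)$.

*Proof.* Apply (4.3) at radius $r/4$, and use Lemma 9. For $Y\le1$ and $\theta\le\frac14$ we get

$$
Y(\theta r/4)\le C\theta^{\sigma/2}Y+C_\theta\big(Y^{1-\omega/2}V^{\omega/2}+V+Y^2\big).
$$

Fix $\theta$ small, put $\tau=\theta/4$, and use Young's inequality. There are $C_1,\varepsilon_2>0$ such that

$$
Y(\tau r)\le\tfrac12Y(r)+C_1V(r)\qquad\text{whenever }Y(r)\le\varepsilon_2 .
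$$

If $Y(r)\le\tau^{3n}\varepsilon_2$, we may iterate this inequality $n$ times. By Lemma 8,

$$
Y(\tau^nr)\le\Big(2^{-n}+C\sum_{j=0}^{n-1}2^{-(n-1-j)}\big(\tau^{\alpha j}+\tau^{-3j}Y(r)^{1/4}\big)\Big)Y(r).
$$

Choose $n$ so large that the terms in the bracket not containing $Y(r)^{1/4}$ sum to at most $\frac14$. Then choose $\varepsilon_1$ small and set $\theta_0=\tau^n$. ∎

## 5. The ε-regularity theorem

**Proposition 11.** If $Y(x,r)\le\varepsilon_1/8$ for some $r\le r_0$, then $x$ is regular.

*Proof.* Let $U=\overline\Omega\cap B_{r/2}(x)$. Below, "loc" refers to compact subsets of $U$, which may meet $\partial\Omega$. Constants may now depend on $r$, on these subsets and on the solution.

*Step 1: improved embeddings.* For $y\in U$ we have $Y(y,r/2)\le\varepsilon_1$. Iterating Lemma 10 gives $Y(y,R)\le CR^\iota$ for all $R\le r/2$ and some $\iota\in(0,\alpha)$. Hence, for all centres $y\in U$,

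$$
\langle u\rangle_{1,R}\le CR^{-\sigma_1},\qquad\langle\nabla c\rangle_{1,R}\le CR^{-\sigma_2},\qquad 0<\sigma_1<\tfrac{\gamma-2}{\gamma+2},\quad0<\sigma_2<\tfrac\gamma{\gamma+2}.
$$

We use Hedberg's argument [H]. Suppose that $\langle w\rangle_{1,R}\le CR^{-\sigma_i}$ for all such centres. Poincaré's inequality on dyadic balls gives, for a.e. $y$ and all small $R$,

$$
|w(y)|\lesssim R\,\mathcal M(\nabla w)(y)+R^{-\sigma_i},
$$

where $\mathcal M$ is a localized maximal function. Optimizing in $R$ gives $|w|\lesssim(1+\mathcal M\nabla w)^{\sigma_i/(1+\sigma_i)}$.

By the maximal theorem, there is a fixed $\chi\in[\frac23,1)$ such that, for every $1<l<\infty$,

$$
\nabla u\in L^l_{\rm loc}\ \Rightarrow\ u\in L_{\rm loc}^{\frac{2\gamma l}{\chi(\gamma-2)}},\qquad\quad\nabla^2c\in L^l_{\rm loc}\ \Rightarrow\ \nabla c\in L_{\rm loc}^{\frac{2(\gamma+1)l}{\chi\gamma}}. \tag{5.1}
$$

*Step 2: bootstrap.* Consider the statement

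$$
\rho^\gamma\in L^q_{\rm loc},\qquad\mu,\nabla u\in L^{\max\{q,2\}}_{\rm loc}. \tag{$I_q$}
$$

It holds for $q=s$. Put $\chi_1=\frac{1+\chi(\gamma-1)}\gamma\in(\chi,1)$. We show that $(I_q)$ implies $(I_{q_1})$ with $q_1=q/\chi_1$.

By (2.6), $\Delta c\in L^l_{\rm loc}$, where

$$
\frac1l=\frac1{\gamma q}+\frac1{\max\{q,2\}}<1,\qquad \frac1l\le\frac{\gamma+1}{\gamma q}.
$$

By (E1) and (E3), $\nabla^2c\in L^l_{\rm loc}$. Now (5.1) gives

$$
\nabla c\in L^{2q/\chi}_{\rm loc},\qquad u\in L^n_{\rm loc},\qquad n=\frac{2\gamma q}{\chi(\gamma-2)}>\max\{2,q_1\}.
$$

By Hölder's inequality, $\mu=-\rho u\cdot\nabla c$, $\rho|u|^2$ and $|\nabla c|^2$ all belong to $L^{q_1}_{\rm loc}$.

Apply Lemma 4 with $T=\rho u\otimes u+K(\nabla c)$ and $g\in L^q_{\rm loc}$. Since $\frac1q-\frac1{q_1}<\frac13$, we get $G\in L^{q_1}_{\rm loc}$.

Multiply (2.8) by $z^{q_1-2}$ and integrate over $z>1$. Since $n>q_1$, we get $\rho^\gamma\in L^{q_1}_{\rm loc}$. Finally, apply (E2) to the localized data of (1.3) and (E3) to the remainder. This gives $\nabla u\in L^{q_1}_{\rm loc}$ and proves $(I_{q_1})$.

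Thus $(I_q)$ holds for all finite $q$. Consequently $u\in W^{1,q}_{\rm loc}$ and $c\in W^{2,q}_{\rm loc}$ for all finite $q$.

*Step 3: bounded density.* In (2.7) we can now integrate by parts:

$$
-\int T:\nabla^2\psi=\int(\rho u\cdot\nabla u+\Delta c\nabla c)\cdot\nabla\psi .
$$

So (2.7) holds with $T=0$ and a new $g\in L^4_{\rm loc}$. By Lemma 4, $G\in L^\infty_{\rm loc}$.

Let $0\le\zeta\le1$ be a cutoff supported in $B_{r/2}(x)$. Use (2.4) with $B=\Pi^j$ and $\eta=\zeta^{j+1}$, where $j\ge1$. Since $\kappa\operatorname{div}u\ge\Pi-|G|$,

$$
\int(\Pi\zeta)^{j+1}\le\int\Big(|G|\zeta+\kappa\frac{j+1}{\gamma j-1}|u||\nabla\zeta|\Big)(\Pi\zeta)^j\le C\int(\Pi\zeta)^j,
$$

with $C$ independent of $j$. Hence $\|\Pi\zeta\|_{j+1}\le C|\Omega|^{1/(j+1)}$. Letting $j\to\infty$ gives $\rho\in L^\infty_{\rm loc}$. ∎

We next derive a criterion involving only the dissipation. We state it for sequences, which is the form needed in (b) and (d).

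**Proposition 12.** Consider a sequence of suitable weak solutions with $M_j+\|F_j\|_\infty$ bounded. Assume that their exponents $\gamma_j$ are all equal, or all lie in $[5,6]$. If $x_j\in\overline\Omega$ and

$$
\lim_{r\to0}\ \limsup_{j\to\infty}D_j(x_j,r)=0,
$$

then $x_j$ is regular for the $j$-th solution for all large $j$.

*Proof.* Let $P^*(r),D^*(r),V^*(r)$ be the upper limits in $j$ of the three quantities at $(x_j,r)$. They are finite by Lemma 6. Poincaré's inequality gives

$$
V(\theta r)\le C\theta^\alpha V(r)+C\theta^{-3}D(r).
$$

Fix $\theta\le\frac14$ so small that the coefficient of $V(r)$ here, and that of $P(r)$ in (4.3), are at most $\frac14$. Put $r_i=\theta^ir_0$.

Since $D^*(r_i)\to0$, iteration gives $V^*(r_i)\to0$. Then (4.3) and the definition of $N$ give

$$
P^*(r_{i+1})\le\tfrac14P^*(r_i)+o(1)\big(1+P^*(r_i)\big)\qquad(i\to\infty).
$$

Hence $P^*(r_i)\to0$. For some $i$ and all large $j$ we therefore have $Y_j(x_j,r_i)\le\varepsilon_1/8$. Apply Proposition 11. ∎

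## 6. Proof of Theorem 2

**Parts (a) and (c).** Proposition 12, applied to constant sequences, gives

$$
\Sigma\subset\Big\{x\in\overline\Omega:\ \limsup_{r\to0}\,r^{2\alpha-1}\int_{\Omega_r(x)}(|\nabla u|^2+\mu^2)>0\Big\}. \tag{6.1}
$$

If $\gamma\ge6$, then $\alpha\ge\frac12$, and this set is empty by absolute continuity of the integral. This proves (a).

For $h\in L^1(\mathbb R^3)$ and $0<d<3$, the set where $\limsup_{r\to0}r^{-d}\int_{B_r(x)}|h|>0$ is $\mathcal H^d$-null [EG, §2.4.3]. Hence $\mathcal H^{1-2\alpha}(\Sigma)=0$ when $\gamma<6$. For $3<\gamma<6$ we have $1-2\alpha=\frac{6-\gamma}{\gamma+2}$. For $\frac83<\gamma\le3$, let $\alpha\uparrow\frac{3\gamma-8}{3\gamma-4}$. This proves (c).

**Part (b).** Suppose the claim fails. By (a), there are exponents $\gamma_j\in[5,6)$ with $\gamma_j\to6$, data with $M_j+\|F_j\|_\infty\le R_*$, and suitable weak solutions with singular points $x_j$. By Lemma 6, the norms $\|W_j\|_{s_{\gamma_j}}$, $\|\rho_j\|_2$ and $\|u_j\|_6$ are bounded.

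Put $\mathcal A_r=\Omega_r(x_j)\setminus\Omega_{r/4}(x_j)$. Average (1.4) over $R\in(\frac r2,r)$, and use (2.2) with a cutoff between $B_{r/4}$ and $B_{r/2}$. Hölder's inequality gives

$$
\int_{\Omega_{r/4}(x_j)}(|\nabla u_j|^2+\mu_j^2)\lesssim r^{\frac32-\frac3{s_{\gamma_j}}}\|u_j\|_{L^6(\mathcal A_r)}+\|u_j\|^2_{L^6(\mathcal A_r)}+r .
$$

Fix $n$. The sets $\mathcal A_r$ with $r=4^{-i}r_0$ and $n\le i<2n$ are disjoint. For each $j$, one of them therefore satisfies $\|u_j\|_{L^6(\mathcal A_r)}\lesssim n^{-1/6}$. Since $s_{\gamma_j}\to2$,

$$
\limsup_{j\to\infty}\int_{\Omega_R(x_j)}(|\nabla u_j|^2+\mu_j^2)\lesssim n^{-1/6}\qquad\text{for all }R\le4^{-2n}r_0 .
$$

Also $R^{2\alpha_j-1}\to1$ for each fixed $R$, because $\alpha_j\to\frac12$. So Proposition 12 applies, and $x_j$ is regular for large $j$. This is a contradiction.

**Part (d).** Otherwise there are solutions with $\|F_j\|_\infty\to0$ and singular points $x_j$. By Lemma 6, $\|u_j\|_{H^1}+\|\mu_j\|_2\to0$. Thus $D_j(x_j,r)\to0$ for each $r$, which contradicts Proposition 12.

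**Part (e).** The set $\Sigma$ is invariant under rotations about the axis. By (a) and (c) its dimension is less than one, so it contains no circle. Hence it lies on the axis. ∎
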